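# Thin-shell wormholes with a dark energy equation of state: nonradial stability selects ω = −1 and a critical tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all linear perturbations of symmetric Reissner–Nordström–(anti-)de Sitter thin-shell wormholes with equation of state $\mathcal P=\omega\sigma$. Every wormhole with $\omega\neq-1$ has growing modes of unbounded growth rate, so the observational window $\omega\in[-1.05,-0.89]$ shrinks to a point. For $\omega=-1$ we find a sharp threshold. If $\Lambda<0$ and $|\Lambda|a^2$ is small, where $a$ is the throat radius, the wormhole is stable in every multipole whenever $|\sigma|$ is at most the Randall–Sundrum value $\sigma_c=\sqrt{-\Lambda/3}/2\pi$. Above $\sigma_c$, instability occurs on an open dense set of parameters. For $\Lambda\ge0$ the wormhole is always unstable, but for small $a|\sigma|$ and $\Lambda a^2$ all growth rates are at most a universal constant times $|\sigma|$.

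## I. Introduction

In general relativity, a traversable wormhole needs matter that violates the null energy condition [1]. The cut-and-paste construction confines this matter to one shell, whose radial motion is governed by a potential [2]. Radial stability is therefore well understood, also with charge and a cosmological constant [3], and with a linear equation of state (EoS) [4]. The case $\omega=-1$, a brane of pure negative tension, was introduced by Barceló and Visser [5] and classified by Kokubu and Harada [6]. It was studied further in Ref. [7]. To our knowledge, the stability of these brane wormholes against coupled nonradial gravitational and electromagnetic perturbations has not been determined.

The available nonradial results for shells point to instability. Yang, Bonga and Pen [8] found a short-wavelength instability of shells with positive pressure, including a thin-shell wormhole. Pitre, Schneider and Poisson [9] found it numerically at every sampled $\ell\ge2$ for fluid shells with a flat interior. Andrade, Kelly, Marolf and Santos [10] found that flat and (anti-)de Sitter space are unstable outside a spherical wall with fixed induced metric. That boundary condition reappears below in one of our sectors.

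Wang and Meng [11] proposed taking $\omega$ from cosmological data, and obtained $\omega\in[-1.05,-0.89]$. Their radial analysis excluded the Schwarzschild and subextremal Reissner–Nordström wormholes. It left a de Sitter branch with $\omega<-1$ and an anti-de Sitter (AdS) branch with $\omega>-1$. Which wormholes survive when general perturbations are allowed? We show that neither branch does. We then prove that a family with $\omega=-1$ is stable in all multipoles, locate its threshold in tension, and bound the growth rates when $\Lambda$ is small and positive.

Section II describes the static solutions. Section III derives the perturbation equations, Section IV proves four stability results, and Section V discusses them. We set $G=c=1$.

## II. Static configurations and the observed equation of state

Consider
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.\tag{1}$$
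We glue two copies of $a\le r<r_\infty$ at $r=a$. Here $r_\infty$ is infinity for $\Lambda\le0$ and the cosmological horizon for $\Lambda>0$, and $f>0$ throughout. The shell is neutral, so the electric flux threads the throat and the ends have charges $\pm Q$. As in Ref. [11], the shell is a perfect fluid that obeys $\mathcal P=\omega\sigma$ also when perturbed. We adopt the observational interval of that paper without refitting it.

We choose units with $a=1$ and write
$$y=\frac1r,\quad q=Q^2,\quad U=\frac f{r^2},\quad \varepsilon=f(1),\quad p=2f-rf'=2-6My+4qy^2 .\tag{2}$$
A subscript $a$ denotes a value at the throat. With $k^i{}_j$ the extrinsic curvature of either side, the Israel conditions read $\sigma=-k^\theta{}_\theta/2\pi$ and $\mathcal P=(k^t{}_t+k^\theta{}_\theta)/4\pi$. Hence
$$\varepsilon=(2\pi\sigma)^2,\qquad \omega=-1+\frac{p_a}{4\varepsilon}.\tag{3}$$
The de Sitter branch of Ref. [11] lies beyond the cosmological horizon. There $f<0$, and no static timelike shell exists.

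For $\omega=-1$ the throat is a photon sphere, $p_a=0$ [5,7]. The solutions are labelled by $(q,\varepsilon)$:
$$6M=2+4q,\qquad \Lambda=1-q-3\varepsilon,\qquad U=\varepsilon+(1-y)^2\Big[\frac{q-1}{3}(1+2y)+qy^2\Big].\tag{4}$$
We put $\kappa=2q-1$. Equations (3) and (4) give
$$q\ge1\iff \Lambda<0\ \text{ and }\ |\sigma|\le\sigma_c=\frac1{2\pi}\sqrt{-\Lambda/3},\tag{5}$$
where $\sigma_c$ is the Randall–Sundrum tension [12]. We call these wormholes *subcritical*, and those with $q<1$ *supercritical*.

## III. Perturbed thin-shell wormholes

### A. Polar master equation

Let $Y$ be a spherical harmonic with $\ell\ge2$. Set
$$L=\ell(\ell+1),\qquad \mu=L-2,\qquad \mathcal H=L-p,\qquad dx=dr/f,$$
with $x=0$ at the throat. The background has $*F=Q\,\mathrm{vol}_{S^2}$. With $X=*dY$ on the sphere, a polar perturbation in Regge–Wheeler gauge is
$$\delta g=\Big[fH\,dt^2+\frac{2\dot w}{f}dt\,dr+\frac Hf dr^2+r^2K\,d\Omega^2\Big]Y,\qquad \delta(*F)=Q\,d(\chi X).$$
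The linearized Einstein–Maxwell equations [13] are
$$w'=H+K+\frac{4q\chi}{r^2},\qquad K'+\frac{pK}{2rf}-\frac Hr=\frac{Lw}{2r^2f},\tag{6}$$
$$fH'+f'H-fK'-\frac{\ddot w}{f}=\frac{4qf\chi'}{r^2},\tag{7}$$
$$\Big(\frac L{2r^2}-\frac{f'}r-\frac f{r^2}\Big)H-\frac{fH'}r+\frac{2\ddot w}{rf}+\Big(\frac{f'}2+\frac fr\Big)K'-\frac{\mu K}{2r^2}-\frac{\ddot K}f=\frac{2q(L\chi+K)}{r^4},\tag{8}$$
$$\chi_{xx}-\ddot\chi=U(L\chi+K).\tag{9}$$
Equations (6) contain the $tt$, $tr$ and $tA$ components. Equation (7) is the $rA$ component and Eq. (8) the $rr$ component. Define
$$\Phi=\frac{rK-w}{\mathcal H},\qquad \psi=\chi+y\Phi,\qquad j=\frac{K-Ly\Phi}{2},\qquad m=\chi_x+yj .$$
Then Eqs. (6) become
$$(\mathcal H\Phi)_x=\mathcal Hj-4qU\chi,\qquad K_x=y\mathcal Hj+UH/y .\tag{10}$$
Eliminating $H'$ and $K'$ from Eq. (8) gives
$$\frac UyH=2\ddot\Phi+\Big(py-\frac{2U\mathcal H_y}{\mathcal H}\Big)j+\frac U{\mathcal H}\big[L(\mu\Phi+4qy\psi)+8q\chi_x\big].\tag{11}$$
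Inserting this in Eq. (10), and rewriting Eq. (9), we find
$$\ddot\Phi=j_x+\frac U{\mathcal H}\big[\mathcal H_yj-4q\chi_x-L(\mu\Phi+4qy\psi)\big],\qquad \ddot\chi=\chi_{xx}-2Uj-LU\psi .$$
For $Z=(\Phi,\psi)$ and $J=(j,m)$, these equations take the form
$$J=h^{-1}(hZ)_x,\qquad \ddot Z=h(h^{-1}J)_x-LUh^{-1}Z,\qquad h=1+y\,\mathsf b,\quad \mathsf b=\begin{pmatrix}6M/\mu&-4q/\mu\\-1&0\end{pmatrix}.\tag{12}$$
Conversely, a solution of Eq. (12) defines $\chi,K,w$, and Eq. (11) defines $H$. The contracted Bianchi identities then reduce to $\mathcal H$ times Eq. (7), so all field equations hold where $\mathcal H\ne0$.

The constant matrix $\mathsf b$ is symmetric for the inner product with $|Z|^2=\mu|\Phi|^2+4q|\psi|^2$. Its eigenvalues solve
$$\mu b^2-6Mb-4q=0,\tag{13}$$
and diagonalizing it recovers the Zerilli–Moncrief equations [13]. For $Q=0$ we drop $\psi$. We shall use the quadratic forms
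$$E(Z)=\int\big(|J|^2+LU\langle Z,h^{-1}Z\rangle\big)dx,\qquad N(Z)=\int|Z|^2dx .\tag{14}$$
They are positive when $h>0$, which holds for large $\ell$ because $b=O(1/\ell)$.

### B. Conditions at infinity and at the throat

At an AdS boundary we keep the conformal metric and the tangential components of $F$ fixed. Equation (11) gives $H=O(y)$, so these conditions are $K=\chi_x=0$, that is, $J=0$. For $q=0$ this is the Robin condition of Ref. [14].

For $\Lambda\ge0$ we require $E+N<\infty$. A mode $e^{st}Z(x)$ with $\mathrm{Re}\,s>0$ is then purely outgoing. Its growth rate in the proper time of the throat is $\Gamma=\mathrm{Re}\,s/\sqrt\varepsilon$.

In all cases a mode with $\lambda=-s^2$ satisfies, for any test field $\Xi$,
$$(E-\lambda N)(\Xi,Z)=-\langle\Xi_a,J_a\rangle .\tag{15}$$

The reflection through the throat preserves $g$ and $*F$. Perturbations therefore split into a symmetric and an antisymmetric part. Let the shell lie at $r=1+\xi Y$, and put $e=(1,1)$.

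*Antisymmetric part.* The induced metric, the tangential part of $*F$ and the shell matter are unperturbed. The Israel condition then holds automatically. The trace-free and $tA$ parts of the induced metric exclude a tangential shift of the shell coordinates. The remaining conditions are $K+2\xi=0$, $fH=f'\xi$ and $\chi=0$. Thus $H=(1+2\omega)K$, and Eq. (11) gives
$$Z_a=\Phi_ae,\qquad \frac{\mathcal H}{\varepsilon}\ddot\Phi+\langle e,J\rangle+\frac L2\big[\mu+4q-(1+2\omega)\mathcal H\big]\Phi=0\quad\text{at }x=0.\tag{16}$$

*Symmetric part.* A perfect fluid has no anisotropic stress, so the trace-free part of $\delta k^A{}_B$ vanishes. This gives $\xi=0$. The normal part of $*F$ vanishes, which gives $\chi_x=0$, or $J_a=j_ae$. By Eqs. (7) and (10), at the throat
$$2\sqrt\varepsilon\,\delta k^\theta{}_\theta=\mathcal Hj,\qquad 2\sqrt\varepsilon\,\delta k^t{}_t=\frac{\ddot w}\varepsilon-\mathcal Hj-\frac{pH}2,\qquad w=2j+p\Phi .$$

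If $\omega\ne-1$, the component $\delta k^A{}_t$ only determines the fluid velocity. The EoS requires $\delta k^t{}_t+(1+2\omega)\delta k^\theta{}_\theta=0$. With Eq. (11), this is
$$\frac{\ddot j}{\varepsilon}+\Big(\omega\mathcal H+\frac{p\mathcal H_y}{2\mathcal H}-\frac{p^2}{4\varepsilon}\Big)j=\frac{pL}{4\mathcal H}\langle e,Z\rangle\quad\text{at }x=0 .\tag{17}$$
As a check, setting $L=0$ reproduces the radial frequency obtained from the usual shell potential [2–4].

If $\omega=-1$, there is no fluid velocity, and conservation keeps $\sigma$ constant. Then $\delta k^i{}_j=0$, which is equivalent to
$$J_a=0.\tag{18}$$

### C. The remaining sectors for ω = −1

In this subsection $q>1/2$.

*Monopole.* By Birkhoff's theorem, only the masses, the charge and the throat radius can change. The radius obeys $d^2\delta a/d\tau^2+\kappa\,\delta a=\text{const}$, with $\tau$ the proper time [5,6]. It is bounded because $\kappa>0$.

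*Polar dipole.* For $\ell=1$ the Regge–Wheeler form can still be imposed. It leaves the gauge vectors with angular part $\zeta D^AY$ and $(t,r)$ part $-r^2\nabla^c\zeta\,Y$, where $\nabla^c(r^2\nabla_c\zeta)=0$. They produce
$$\delta\chi=\zeta,\qquad \delta K=-2\zeta-2rf\zeta',\qquad \delta(H-rK')=r\mathcal H\zeta' .$$
Equation (6) gives $\Phi=(r/L)[K+2f(H-rK')/\mathcal H]$, so $\psi$ is gauge invariant. If $\psi=0$, Eq. (9) says that $\chi$ solves the equation for $\zeta$. The perturbation is then pure gauge, and the conditions on $*F$ prevent the shell from moving.

Since $\mu=0$, the field $\psi$ decouples. It obeys Eq. (12) with the single eigenvalue $b=-4q/6M$. The free values of $\zeta$ and $\zeta'$ at the throat remove the tangential shift in the antisymmetric part and $\xi$ in the symmetric part. So Eqs. (16) and (18) still hold.

The formula for $\Phi$ involves only $\delta g_{rr}$ and $\delta g_{AB}$, so it can be evaluated in Fefferman–Graham gauge. There $\delta g_{rr}=0$ and $K=O(y^3)$, so $j$ is bounded and again $m=0$ at an AdS boundary. The dipole is therefore included in what follows.

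*Axial perturbations.* Let $c,d$ label $(t,r)$. Write $F=(Q/r^2)\epsilon$, $\delta g=2r^2B_cX_A\,dx^cdx^A$ and $\delta F=d(\alpha X)$. With $\Pi=4Q\alpha-r^4\epsilon^{cd}\nabla_cB_d$, the field equations are [13]
$$\mu r^2B_c=-\epsilon_{cd}\nabla^d\Pi,\qquad \Box\alpha-\frac{L\alpha}{r^2}=\frac{Q(4Q\alpha-\Pi)}{r^4}.$$
At the throat, the symmetric part has $\alpha=0$ and $\delta k^A{}_t\propto\epsilon^{cd}\nabla_cB_d=0$, hence $\Pi=0$. The antisymmetric part has $B_t=0$, hence $\Pi_x=0$, and also $\alpha_x=0$. At an AdS boundary $\alpha=0$ and $\Pi_x\to0$. All boundary fluxes vanish, so the positive energy
$$\int\Big[\frac{\dot\Pi^2+\Pi_x^2}{\mu r^2}+\frac{f(\Pi-4Q\alpha)^2}{r^4}+4(\dot\alpha^2+\alpha_x^2+LU\alpha^2)\Big]dx$$
is conserved. For $\ell=1$, $\Pi$ is a constant angular momentum and the first term is omitted.

*Symmetric polar perturbations.* Equation (18) implies that $N(\dot Z)+E(Z)$ is conserved. It is positive for every $\ell\ge1$, by Eq. (22) below.

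In summary, for $\omega=-1$ and $q>1/2$ only antisymmetric polar perturbations can grow.

## IV. Stability of the wormholes

Below, $c$ and $C$ are positive constants independent of $\ell$.

### A. Fluid shells, ω ≠ −1

Fix the background and let $\ell$ be large. Near the throat, $E$ controls $\int(|Z_x|^2+L|Z|^2)dx$. The trace inequality therefore gives
$$|Z_a|^2\le CL^{-1/2}E(Z).\tag{19}$$
We have $|e|^2=\mu+4q$, so the field $Z_0=(1-\sqrt L\,x)_+\,e$ satisfies
$$E(Z_0)=O(L^{3/2}),\qquad N(Z_0)=O(L^{1/2}).\tag{20}$$
For real $s>0$ the form $E+s^2N$ is coercive. Either $J_a$ or $Z_a$ can then be prescribed, and the solution depends continuously on $s$.

Suppose $\omega<0$, and take the solution with $J_a=e$. Equations (15) and (19) give $|\langle e,Z_a\rangle|\le C\sqrt L$ for all $s>0$. Condition (17) becomes
$$\frac{s^2}{\varepsilon}-|\omega|L+O(\sqrt L)=0,$$
with a remainder continuous in $s$. The intermediate value theorem yields a root $s^2=\varepsilon|\omega|L+O(\sqrt L)$.

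Suppose $\omega\ge0$, and take the solution with $Z_a=e$. It minimizes $E+s^2N$ for this boundary value. Condition (16) becomes
$$\frac{\mathcal Hs^2}{\varepsilon}+\frac L2\big[\mu+4q-(1+2\omega)\mathcal H\big]=(E+s^2N)(Z).$$
The second term on the left is at most $CL$. By Eq. (19), the right side is at least $cL^{3/2}$. So the left side is the smaller one for $s^2\le c'\sqrt L$, with $c'$ small. The right side is also at most $(E+s^2N)(Z_0)$, so by Eq. (20) the left side is the larger one as $s\to\infty$. There is thus a root with $s^2\ge c'\sqrt L$.

In summary, with $a$ restored:

**Result 1.** *Let $\omega\neq-1$, with any $M$, $Q$ and $\Lambda$. Every sufficiently large $\ell$ has a growing mode with $a\Gamma\ge c\sqrt\ell$. For $\omega<0$ there is one with $a\Gamma=\sqrt{|\omega|}\,\ell+O(1)$.*

This is the exact form, for these wormholes, of the gradient instabilities expected from a negative squared sound speed and from positive pressure [8].

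### B. Pure tension: an estimate at the throat

From now on $\omega=-1$. Put $\nu=L+\kappa$. On fields with $Z_a=\Phi_ae$, Eqs. (12) and (16) are equivalent to $\tilde N(\Xi,\ddot Z)+\tilde E(\Xi,Z)=0$, where
$$\tilde E=E-L\nu|\Phi_a|^2,\qquad \tilde N=N-\frac L\varepsilon|\Phi_a|^2 .\tag{21}$$
The negative terms describe the bending of the shell, which has negative kinetic energy and squared frequency near $\varepsilon\nu$. We shall prove stability by showing that all bulk waves lie above this frequency.

Decompose $e=\sum_be_b$ into eigenvectors of $\mathsf b$, and write $Z=\sum_bz_be_b$. For each component put $h=1+by$ and $v=hz$. Substitution in Eq. (13) gives
$$\frac L{h_a}=\nu\mp D,\qquad D=\sqrt{\kappa^2+4qL},\qquad \nu^2-D^2=\mu L .\tag{22}$$
Only $\nu+D$ occurs for $\ell=1$.

Fix $q_1>1$ and restrict to $1-\eta_0\le q\le q_1$, with $\eta_0$ small. In Secs. IV B, C and E the constants depend only on $q_1$. By Eq. (22), $h$ and $1/h$ are bounded and $|b|\le CL^{-1/2}$.

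Let $\gamma=\nu+\eta\sqrt L$, where $\eta\le1/8$ is chosen below. Then $E-\gamma\varepsilon N=\sum_b|e_b|^2I(z_b)$, where
$$I(z)=\int h^{-2}\Big[U|v_y|^2+\gamma\,\frac{U-\varepsilon}{U}|v|^2-\Big(\gamma-\frac Lh\Big)|v|^2\Big]dy .\tag{23}$$
Put $\rho=1-y$, and let $\|\cdot\|$ be the $L^2(dy)$ norm.

**Lemma 1.** *There are $\eta,\eta_0,\delta>0$ such that, for $\varepsilon\le\delta^2$, all $\ell\ge1$ and all $z$ supported in $\rho\le\delta$,*
$$I(z)\ge c\sqrt L\,\|z\|^2-C\sqrt\varepsilon\,L^{1/4}|z_a|^2 .\tag{24}$$

*Proof.* Define $\Delta\ge1$ by $\kappa\Delta(\Delta-1)=\nu-D$, and let $n=\Delta+3/4$. For $\kappa\ge1$,
$$(D-\kappa-1)^2=1+2(\kappa+1)(\nu-D)\le\kappa^2(2\Delta-1)^2,$$
so $D\le\kappa(2\Delta+1)$. It follows that
$$\kappa n^2-\nu=\kappa\Big(\frac{5\Delta}2+\frac9{16}\Big)-D\ge\frac{\kappa\Delta}{16},$$
$$\nu-D-\kappa(n-1)(n-2)=\kappa\Big(\frac\Delta2-\frac5{16}\Big)\ge\frac{3\kappa\Delta}{16}.$$
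The ratios $\Delta/\sqrt L$ and $D/\sqrt L$ are positive continuous functions of $(\kappa,L^{-1/2})$ on a compact set. We can therefore choose $\eta$ and $\eta_0$ so that, for all $q$ in our range and all $\ell$,
$$\gamma\le\kappa n^2,\qquad \kappa(n-1)(n-2)\le\nu-D-\eta\sqrt L .\tag{25}$$

Let $U_1=\varepsilon+\kappa\rho^2$. The function $\varphi=\rho\,U_1^{-n/2}$ is positive for $\rho>0$ and satisfies
$$-(U_1\varphi_\rho)_\rho+\kappa(n-1)(n-2)\varphi=\frac{\kappa n^2\varepsilon}{U_1}\varphi .$$
If $v_a=0$, we write $v=\varphi g$, integrate by parts and use Eq. (25). This gives
$$A(v):=\int\Big[U_1|v_\rho|^2+\frac{\gamma\kappa\rho^2}{U_1}|v|^2\Big]d\rho\ \ge\ \big[\gamma-\kappa(n-1)(n-2)\big]\|v\|^2\ \ge\ (D+2\eta\sqrt L)\|v\|^2 .$$

For general $v$, subtract $v_a\beta$, where $\beta=(1-L^{1/4}\rho/\sqrt\varepsilon)_+$. Direct integration gives
$$A(\beta)+\sqrt L\,\|\beta\|^2\le C\sqrt\varepsilon\,L^{1/4}.\tag{26}$$
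Since $D\le C\sqrt L$, the Cauchy–Schwarz inequality yields
$$A(v)\ge\big(D+\tfrac32\eta\sqrt L\big)\|v\|^2-C\sqrt\varepsilon\,L^{1/4}|v_a|^2 .$$

On $\rho\le\delta$, the ratios $U/U_1$, $(U-\varepsilon)/\kappa\rho^2$ and $h/h_a$ are $1+O(\delta)$. Also $\gamma-L/h\le D+(\eta+C\delta)\sqrt L$. Hence
$$h_a^2I(z)\ge(1-C\delta)A(v)-\big[D+(\eta+C\delta)\sqrt L\big]\|v\|^2,$$
and Eq. (24) follows for small $\delta$. ∎

**Lemma 2.** *For small $\varepsilon$ and each $\ell\ge1$, there are a number $\lambda_0$ with $|\lambda_0/\varepsilon-\nu|\le\eta\sqrt L$ and a real field $T$ on $0\le\rho\le\delta$ with the following properties. It solves Eqs. (12) and (16) with $\lambda=\lambda_0$, has $T_a=e$, vanishes at $\rho=\delta$, and obeys*
$$\|T\|^2\le C\sqrt\varepsilon\,L^{3/4},\qquad N(T)\le\frac L{4\varepsilon}.\tag{27}$$
*Moreover, the full problem (21) has no eigenvalue $\lambda\le0$.*

*Proof.* Let $|\lambda/\varepsilon-\nu|\le\eta\sqrt L$. By Lemma 1, $E-\lambda N$ has a unique minimizer $T_\lambda$ with these boundary values, and it depends continuously on $\lambda$.

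The trial field with $v=h_a\beta$ and Eq. (26) bound the minimum above by $C\sqrt\varepsilon L^{5/4}$. Lemma 1 bounds it below by $c\sqrt L\|T_\lambda\|^2-C\sqrt\varepsilon L^{5/4}$. Together with $U\ge\varepsilon$, this proves Eq. (27). It also shows that the minimum is $O(\sqrt\varepsilon L^{5/4})$.

Condition (16) requires the minimum to equal $L(\nu-\lambda/\varepsilon)$. This quantity sweeps out $[-\eta L^{3/2},\eta L^{3/2}]$, so equality holds at some $\lambda_0$.

Extend $T$ by zero. Suppose $Z$ is an eigenfunction with $\lambda\le0$. Since $E-\lambda N$ is positive, $\Phi_a\neq0$, and we normalize $Z_a=e$. Then $Z$ minimizes $E-\lambda N$ for this boundary value, so
$$0=(\tilde E-\lambda\tilde N)(Z)\le(\tilde E-\lambda\tilde N)(T)=(\lambda_0-\lambda)\tilde N(T)<0 .$$
This is a contradiction. ∎

### C. Subcritical branes

Let $1\le q\le q_1$. We first extend Eq. (24) to all $z$.

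Near the AdS boundary, $U=U_0+y^2[1+O(y)]$ with $U_0=\varepsilon+(q-1)/3$. Subcriticality enters through $U_0\ge\varepsilon$. Put $U_2=U_0+y^2$. For $v$ supported in $y\le\delta$, expanding $\int|U_2^{1/2}v_y+\sqrt\gamma\,yU_2^{-1/2}v|^2dy\ge0$ gives
$$\int\Big[U_2|v_y|^2+\frac{\gamma y^2}{U_2}|v|^2\Big]dy\ge\sqrt\gamma\,\|v\|^2 .$$
In this region $\gamma-L/h=\kappa+[\eta+O(\delta)]\sqrt L$. For $\kappa\le3/2$ and $L\ge2$ we have $\sqrt\gamma-\kappa\ge\sqrt L/4$. After decreasing $\delta$ if necessary, Eq. (23) therefore gives
$$I(z)\ge c\sqrt L\,\|z\|^2\qquad(\operatorname{supp}z\subset\{y\le\delta\},\ \kappa\le3/2).\tag{28}$$

We now use the standard localization formula [15]. If $\sum\theta_i^2=1$, then
$$I(z)=\sum_iI(\theta_iz)-\int U\sum_i(\partial_y\theta_i)^2|z|^2dy .$$
Choose $\delta'\ll\delta$ and assume $\varepsilon\le\delta'^2$. Across $\delta'\le\rho\le\delta$, use the cosine and sine of an angle that varies linearly in $\log\rho$. If $q-1\le\delta'^2$, make a second such transition, linear in $\log y$, across $\delta'\le y\le\delta$. Otherwise make no second transition.

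On the transitions $U\le C\rho^2$ and $U\le Cy^2$, respectively. The error term is therefore at most $C\|z\|^2/\log^2(\delta/\delta')$. We fix $\delta'$ so that the bounds (24) and (28) absorb it.

On the support of the remaining piece, Eq. (4) gives $U\ge c\delta'^4$ in both cases. There $L/h-\gamma\varepsilon/U\ge cL$ once $\varepsilon$ is small. Hence Eq. (24) holds for all $z$.

Summing over $b$, with $\sum_b|e_b|^2\le CL$, we obtain
$$\mathcal B:=\tilde E-\gamma\varepsilon\tilde N\ \ge\ c\sqrt L\,\|Z\|^2+\big(\eta L^{3/2}-C\sqrt\varepsilon\,L^{5/4}\big)|\Phi_a|^2 .\tag{29}$$
For small $\varepsilon$ this is positive for all $\ell\ge1$ simultaneously.

For each $\ell$, the form $\mathcal B$ differs from $E$ by lower-order terms. It therefore defines a norm equivalent to that of $H^1$ on $0\le y\le1$. The form $\tilde N$ is compact relative to this norm and has no kernel. By the spectral theorem there is a complete $\mathcal B$-orthonormal set of modes, with real eigenvalues $\lambda_i$ and $|\lambda_i|\to\infty$. All of them are positive by Lemma 2. The coefficients of any solution obey $\ddot c_i+\lambda_ic_i=0$, so $\mathcal B(Z(t))$ stays bounded.

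In summary, including the sectors of Sec. III C:

**Result 2.** *For every $q_1>1$ there is an $\varepsilon_0>0$ such that all wormholes with $\omega=-1$, $1\le q\le q_1$ and $\varepsilon\le\varepsilon_0$ are linearly stable. They have no growing mode, and in every multipole and both parities the gauge-invariant master fields remain bounded for all time.*

*In particular, there is a universal $c_0>0$ such that stability holds whenever*
$$-c_0\le\Lambda a^2<0,\qquad |\sigma|\le\sigma_c .$$
*For any $a$ and any $\Lambda<0$, it holds for all sufficiently small $|\sigma|$.*

The last two statements follow from Eqs. (3)–(5).

### D. Supercritical branes

Let $0\le q<1$, with no smallness assumption on $\varepsilon$, and let $\ell$ be large. For $\mathrm{Im}\,\lambda>0$, take the solution with $Z_a=e$ and define
$$W(\lambda)=\langle e,J_a\rangle,\qquad \mathcal G(\lambda)=\varepsilon\big[\nu+W(\lambda)/L\big].$$
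Equation (15) gives $\mathrm{Im}\,W=N(Z)\,\mathrm{Im}\,\lambda>0$. So $\mathcal G$ maps the upper half-plane holomorphically into itself. By Eq. (16), a fixed point there is a growing mode.

We use the Denjoy–Wolff theorem [16] in the following form. Unless $\mathrm{Im}\,\mathcal G(\lambda)\ge\mathrm{Im}\,\lambda$ everywhere, there is a unique $\lambda_*$ with $\mathrm{Im}\,\lambda_*\ge0$ such that $\mathcal G(\lambda_*)=\lambda_*$ and
$$\frac{|\mathcal G(\lambda)-\lambda_*|^2}{\mathrm{Im}\,\mathcal G(\lambda)}\le\frac{|\lambda-\lambda_*|^2}{\mathrm{Im}\,\lambda}\quad\text{for all }\lambda\text{ in the half-plane}.\tag{30}$$
If $\lambda_*$ is real, the equality $\mathcal G(\lambda_*)=\lambda_*$ is meant as a nontangential limit. By a theorem of Heins [17], $\lambda_*$ is continuous under pointwise convergence of the maps $\mathcal G$.

At $\lambda=i\varepsilon L$ we have $|W|\ge(E+|\lambda|N)(Z)/\sqrt2$ and $W=-(E-\lambda N)(Z_0,Z)$. The Cauchy–Schwarz inequality and Eq. (20) give $W=O(L^{3/2})$. Thus $\mathcal G(i\varepsilon L)=\varepsilon L+O(\sqrt L)$. This excludes the exceptional case, and Eq. (30) gives
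$$\lambda_*=\varepsilon L\,[1+O(L^{-1/4})].\tag{31}$$
It remains to exclude a real $\lambda_*$.

If $\Lambda\ge0$, each component solves a Schrödinger equation on $0\le x<\infty$. Its potential is $U$ times a bounded function, and is integrable since $U\,dx=-dy$. At positive $\lambda$, the outgoing Jost solution has nonzero flux, so $\mathrm{Im}\,W(\lambda+i0)>0$. Hence $\lambda_*$ is not real.

If $\Lambda<0$, fix $q$ and a closed interval $[\varepsilon_1,\varepsilon_2]\subset((1-q)/3,\infty)$. Suppose that $\lambda_*$ is real throughout this interval. Choose a component with $e_b\ne0$. Its eigenvalues with $z_a=0$ are poles of $W$, and they depend continuously on $\varepsilon$. Since $\mathcal G(\lambda_*)$ is finite, $\lambda_*$ never meets one of them. The number of these eigenvalues below $\lambda_*$ is therefore constant on the interval.

By Eq. (31) and Weyl's law [18], this number is
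$$\frac{\sqrt L}{\pi}\Big[\int_0^1\frac{\sqrt{(\varepsilon-U)_+}}{U}\,dy+o(1)\Big].$$
By Eq. (4), $\varepsilon-U$ is independent of $\varepsilon$, and it is positive near $y=0$ because $q<1$. So the integral strictly decreases with $\varepsilon$, which is a contradiction for large $\ell$. Finally, a nonreal fixed point persists under small changes of the parameters, by Hurwitz's theorem.

In summary:

**Result 3.** *Let $\omega=-1$. For $\Lambda\ge0$, every sufficiently large $\ell$ has a growing mode. For $\Lambda<0$ and each $q<1$, that is $|\sigma|>\sigma_c$, there are growing modes for an open dense set of the allowed values of $\varepsilon$. The threshold $\sigma_c$ in Result 2 therefore cannot be raised.*

### E. Lifetimes for a small cosmological constant

Let $|q-1|\le\eta_0$ and let $\varepsilon$ be small. We show that the field $T$ of Lemma 2 is very small near $\rho=\delta$. Each of its components satisfies
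$$\mathcal Lv:=-h^2(Uh^{-2}v_\rho)_\rho+(L/h-\lambda_0/U)v=0 .$$
Put $k=(\ell+1)/2$. On $R\sqrt\varepsilon\le\rho\le\delta$,
$$\rho^k\mathcal L\rho^{-k}=\frac L{h_a}-\kappa k(k-1)+O\big((\delta+R^{-2})L\big).$$
At $q=1$, Eq. (22) gives $L/h_a\ge\ell(\ell-1)$ for $\ell\ge2$, and $L/h_a=6$ for $\ell=1$. So the first two terms add up to at least $L/5$. For small $\eta_0$ and $\delta$ and a large fixed $R$, the function $\rho^{-k}$ is therefore a positive supersolution.

By Eq. (27), $|T|^2\le CL^{3/4}$ at some point of $[R\sqrt\varepsilon,2R\sqrt\varepsilon]$. The comparison principle gives $|T|\le CL^{3/8}(2R\sqrt\varepsilon/\rho)^k$ beyond that point. On $[\delta/2,\delta]$ the equation bounds the derivative of $T$ by $CL\sup|T|$. Absorbing powers of $L$ into $C^k$, we find
$$|J_T(\rho=\delta)|\le(C\sqrt\varepsilon)^k .\tag{32}$$

Now let $Z$ be a growing mode. By Lemma 2 its eigenvalue $\lambda$ is not real, so $\tilde N(Z)=\tilde E(Z)=0$. Normalizing $Z_a=e$, we have
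$$N(Z)=L/\varepsilon,\qquad E(Z)=L\nu .$$
The second equality gives $|Z(\rho=\delta)|\le CL$. The first, with Eq. (27), gives
$$|\tilde N(T,Z)|\ge\frac L\varepsilon-\sqrt{N(T)N(Z)}\ge\frac L{2\varepsilon}.$$
Green's identity on $0\le\rho\le\delta$ reads
$$(\lambda-\lambda_0)\tilde N(T,Z)=\langle J_T,Z\rangle\big|_{\rho=\delta}.$$
With Eq. (32), it yields $|\lambda-\lambda_0|\le\varepsilon(C\sqrt\varepsilon)^k$. Since $\lambda_0\ge c\varepsilon$,
$$\Gamma=\frac{|\mathrm{Im}\sqrt\lambda|}{\sqrt\varepsilon}\le\frac{|\lambda-\lambda_0|}{\sqrt{\varepsilon\lambda_0}}\le(C\sqrt\varepsilon)^k .$$

In summary, with $a$ restored:

**Result 4.** *There are universal constants $c_1,C_1>0$ with the following property. If $\omega=-1$, $|\Lambda|a^2\le c_1$ and $a|\sigma|\le c_1$, then every growing mode has $\ell\ge1$ and satisfies*
$$\Gamma\le\frac1a\big(C_1a|\sigma|\big)^{(\ell+1)/2}\le C_1|\sigma| .$$

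## V. Discussion and conclusions

Nonradial stability constrains the shell EoS much more tightly than the cosmological fit does. Every $\omega\neq-1$ is excluded, whatever the mass, charge and cosmological constant. This includes the radially stable AdS wormholes of Refs. [4,11]. Since the growth rates are unbounded in $\ell$, the linearized initial value problem of these models is ill posed.

The value $\omega=-1$ is exceptional because the shell then carries no sound waves. Its bending mode has negative energy, but this need not cause an instability. For weak subcritical tension the mode lies below all the bulk waves to which it couples, and the wormhole is stable in every multipole. This extends the radial stability of Refs. [5,6] to general linear perturbations. For supercritical tension, the bending mode can resonate with distant waves, and instability is generic.

With the observed positive $\Lambda$, no wormhole of this class is exactly stable. However, Result 4 shows that for $\omega=-1$, a throat much smaller than the Hubble radius and $|\sigma|\le H_0/C_1$, no mode has an e-folding time shorter than the Hubble time. By Eq. (4), such wormholes have $M\simeq|Q|\simeq a$.

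Our results have several limits. The constants $c_0,c_1,C_1$ and $\varepsilon_0$ are shown to exist but are not evaluated. The stability bounds are linear and hold multipole by multipole. We have not decided the subcritical case at large $\varepsilon$, nor the nowhere dense set left by Result 3. Finally, identifying the shell's $\omega$ with the cosmological one is a modelling assumption taken from Ref. [11], and elastic or nonbarotropic shells lie outside that model.
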